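\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\pf{\begin{proof}}
\newcommand\epf{\end{proof}}

\newcommand{\M}{\mathtt{SMod}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coH}{\mathrm{co}\,H}
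\newcommand{\coHb}{\mathrm{co}\,\overline{H}}
\newcommand{\cotH}{\,\square_{\overline{H}}H}

\numberwithin{equation}{section}

\title[Torsors in super-symmetry via parity]
{Torsors in super-symmetry via the parity automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Masuoka, Oe and Takahashi
on torsors under affine algebraic super-groups. One classifies super-torsors
over an affine base by ordinary torsors; the other constructs the quotient by a
free action from the associated ordinary quotient. Our method compares a
point of a torsor with its image under the parity automorphism. It needs no
structure theory of super-groups and no cohomology. It also shows that the base
need not be smooth in the first theorem, and that the quotient in the second exists
without any smoothness assumption.
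\end{abstract}

\maketitle

\section{Introduction---setting and main theorems}\label{SINT}

All objects in this paper are defined over a field $k$ with $\operatorname{char}k\ne 2$.

In this section we fix the terminology, state the two main theorems of
Masuoka, Oe and Takahashi \cite{MOT} in the somewhat stronger form in which we
prove them, and compare our proofs with the earlier ones.

\subsection{Super-schemes and super-torsors}\label{SSBasic}
Super-algebras are always super-commutative. A super-scheme $\X$ is viewed
either as a functor on super-algebras or as a super-ringed space; see
\cite[Theorem 5.14]{MZ1}. Its restriction to ordinary algebras is a scheme
$\X_{\ev}$ with the same underlying space. An affine super-group is
\emph{algebraic} if its Hopf super-algebra is finitely generated.

As in \cite{MOT}, a super-algebra $R$ is called \emph{smooth} if every
super-algebra map $R\to T/N$, where $N$ is a nilpotent super-ideal of $T$, lifts to $T$.
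No finiteness is included in this notion. A super-scheme is \emph{smooth} if the
super-algebras of its affine open super-subschemes are.

A right action of an affine super-group $\G$ on $\X$ is \emph{free} if $\G(R)$
acts freely on $\X(R)$ for every super-algebra $R$.

\begin{definition}\label{DTors}
Let $\G$ act freely on $\X$. A $\G$-invariant morphism $\X\to\Y$ of
super-schemes is a \emph{super $\G$-torsor} if it identifies $\Y$ with the fpqc
sheaf associated with $R\mapsto \X(R)/\G(R)$.
\end{definition}

Since the action is free, this amounts to the following two conditions
(cf.\ \cite[Part I, 5.4--5.5]{J}):
\begin{itemize}
\item[(T1)] $\X\times\G\to\X\times_{\Y}\X$, $(x,g)\mapsto(x,xg)$, is an isomorphism;
\item[(T2)] every point of $\Y(R)$ lifts to $\X(S)$ for some faithfully flat $R\to S$.
\end{itemize}
The associated fppf sheaf is denoted by $\X\tilde{/}\G$. It is characterized by
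the same conditions, with $S$ required to be finitely presented over $R$.

\subsection{The classification theorem}\label{SSMainI}
Over an affine base, a super-torsor under a smooth super-group is determined by
its ordinary part.

\begin{theorem}\label{TI}
Let $\G$ be a smooth affine algebraic super-group and $\Y$ a Noetherian affine
super-scheme. For every super $\G$-torsor $\X\to\Y$, the morphism
$\X_{\ev}\to\Y_{\ev}$ is a $\G_{\ev}$-torsor, and $\X\mapsto\X_{\ev}$ is a
bijection between
\begin{itemize}
\item the isomorphism classes of super $\G$-torsors over $\Y$, and
\item the isomorphism classes of $\G_{\ev}$-torsors over $\Y_{\ev}$.
\end{itemize}
\end{theorem}

For smooth $\Y$ this is \cite[Theorem 1.4]{MOT}. The smoothness of $\G$ cannot
be omitted; see Remark \ref{RA} (2).

\subsection{The quotient theorem}\label{SSMainII}
Whether a free action has a quotient is also decided by its ordinary part.

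\begin{theorem}\label{TII}
Let $\X$ be a locally Noetherian super-scheme with a free action of an affine
algebraic super-group $\G$, and assume that $\X_{\ev}\tilde{/}\G_{\ev}$ is a scheme.
\begin{itemize}
\item[(1)] $\X\tilde{/}\G$ is a locally Noetherian super-scheme,
$\X\to\X\tilde{/}\G$ is a super $\G$-torsor, and canonically
$(\X\tilde{/}\G)_{\ev}=\X_{\ev}\tilde{/}\G_{\ev}$.
\item[(2)] If $\G$ and $\X$ are smooth, then so are $\X\tilde{/}\G$ and
$\X_{\ev}\tilde{/}\G_{\ev}$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.9]{MOT} both parts are proved for smooth $\G$ and $\X$.

\begin{example}
Let a closed super-subgroup $\mathsf{H}$ of an affine algebraic super-group $\G$
act on $\G$ by multiplication. Classically, $\G_{\ev}\tilde{/}\mathsf{H}_{\ev}$ is
an algebraic scheme. Part 1 therefore shows that $\G\tilde{/}\mathsf{H}$ is a
Noetherian super-scheme, whether or not the super-groups are smooth. This is the
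theorem of Masuoka and Zubkov \cite[Theorem 0.1]{MZ1}; see \cite{MT} and \cite{CS}
for other approaches.
\end{example}

\subsection{Organization of the paper and earlier work}\label{SSOrg}
Section \ref{SP} contains three short lemmas. Section \ref{SH} collects, with
proofs, the standard facts on Hopf-Galois extensions that we need, and restates
the affine case of the two theorems as Theorems \ref{TA} and \ref{TB}. These are
proved in Sections \ref{STA} and \ref{STB}, and Section \ref{STII} glues the affine
quotients.

The proofs rest on three observations. Let $\sigma$ be the parity automorphism.
\begin{itemize}
\item[(a)] If $x$ is a point of a torsor over a purely even base, then
$\sigma x=xg$ for a unique $g$. This $g$ has a canonical square root, and
$xg^{1/2}$ is fixed by $\sigma$. Hence $\X_{\ev}$ is a torsor.
\item[(b)] A linear retraction of algebras is multiplicative to first order
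(Lemma \ref{LAv}). Hence an infinitesimal lifting found after a suitable base
extension gives a lifting over the original base.
\item[(c)] For a free action, comparing one point $p$ with $\sigma p$ shows that
$\X_{\ev}\times^{\G_{\ev}}\G\to\X$ is a closed embedding. So $\X$ is locally a
nilpotent thickening of a torsor, and such a thickening is a torsor.
\end{itemize}

The only earlier proofs of the two theorems known to us are those of \cite{MOT}.
There the first theorem is derived from an equivariant smoothness theorem, which
is proved by bosonization, a theorem of Schauenburg and Schneider \cite{SS}, and
equivariant Hochschild cohomology. Amitsur cohomology and the tensor-product
decomposition of Hopf super-algebras are used as well. Observations (a) and (b)
replace all of this. The second theorem uses, in addition, dual Hopf
super-algebras, associated graded objects and the structure theorem for smooth
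super-algebras; see \cite[Sections 4, 6, 7]{MOT}. These are replaced by (c) and a
second use of (b). No result of \cite{MOT} enters our proofs. Beyond faithfully
flat descent and elementary comodule theory, we quote only classical facts about
ordinary schemes, stated in Sections \ref{SSOrd} and \ref{STII}.

\begin{rem}
(1)\ We take from \cite{MOT} the Hopf-Galois formulation, the map $\iota$ of
\eqref{EIota}, and the plan of treating a purely even base first. Observation (c)
is related to the surjectivity criterion \cite[Lemma 7.2]{MOT}. The square root in
(a) is the familiar device, known from the polar decomposition, that trivializes a
cocycle of $\mathbb{Z}_2$ in a uniquely $2$-divisible group. Observation (b) is an
explicit form of the usual vanishing of lifting obstructions on affine schemes.
Lemma \ref{LOrd} and the results of Sections \ref{SSHG}--\ref{SSHM} are known.

(2)\ Free actions have also been studied for finite super-groups \cite{Z}, for
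super-groups with integral \cite{MSS} and for $\mathbb{A}^{0|n}$ \cite{MO}.
For super-manifolds see \cite{M}, and for formal super-schemes see \cite{EM}.
\end{rem}

\section{Preliminaries}\label{SP}

\subsection{Super-algebras and retractions}\label{SSSA}
Maps preserve parity, and ideals, submodules and subcoalgebras are homogeneous.
For a super-algebra $R$ put
\[ I_R=(R_1),\qquad \ol{R}=R/I_R. \]
We have $\ol{R\ot_BS}=\ol{R}\ot_{\ol{B}}\ol{S}$. If $R$ is smooth, then $\ol{R}$ is
smooth as an ordinary algebra, because $R$ and $\ol{R}$ have the same maps to
ordinary algebras. An ideal generated by finitely many odd elements is nilpotent.
In particular, $I_R$ is nilpotent if $R$ is Noetherian.

The \emph{parity automorphism} $\sigma$ of $R$ is $1$ on $R_0$ and $-1$ on $R_1$.
Since $\operatorname{char}k\neq2$, a super-algebra map $f:R\to S$ satisfies
\begin{equation}\label{EFix}
\sigma f=f\quad\Longleftrightarrow\quad f(R_1)=0.
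\end{equation}

By a \emph{retraction} of a $T$-super-algebra $T'$ we mean a $T$-linear map
$r:T'\to T$ with $r(1)=1$. It is linear on both sides by super-commutativity,
and its existence allows us to regard $T$ as a subalgebra of $T'$.

\begin{lemma}\label{LAv}
Let $r:T'\to T$ be a retraction and $N$ an ideal of $T$ with $N^2=0$. Then
$r(NT')\subset N$, and $r$ restricts to a super-algebra map $T+NT'\to T$.
\end{lemma}
\pf
The inclusion follows from linearity. Let $t,t'\in T$ and $m,m'\in NT'$. Then
$mm'=0=r(m)r(m')$, so
\[ r\big((t+m)(t'+m')\big)=tt'+t\,r(m')+r(m)\,t'=r(t+m)\,r(t'+m'). \qedhere \]
\epf

\subsection{Hopf super-algebras and square roots}\label{SSHSA}
From now on $\G$ is an affine super-group and $H$ is its Hopf super-algebra, with
co-unit $\varepsilon$ and antipode $\cS$. Thus $\G(S)$ is the group of
super-algebra maps $H\to S$ under convolution, and $\ol{H}$ represents $\G_{\ev}$.

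Let $\M^H$ be the tensor category of right $H$-super-comodules. We write
$\rho(v)=v_{(0)}\ot v_{(1)}$ for the co-action on $V\in\M^H$, and $V^{\coH}$ for
the co-invariants. The map $v\ot h\mapsto v_{(0)}\ot v_{(1)}h$ is an isomorphism
from the tensor product $V\ot H$ in $\M^H$ onto the co-free comodule on $V$, with
inverse $v\ot h\mapsto v_{(0)}\ot\cS(v_{(1)})h$. Hence $V\ot H$ is injective in
$\M^H$, and we have a natural linear isomorphism
\begin{equation}\label{ECoinv}
V\overset{\simeq}{\longrightarrow}(V\ot H)^{\coH},\qquad
v\mapsto v_{(0)}\ot\cS(v_{(1)}).
\end{equation}

\begin{lemma}\label{LRoot}
Suppose that $g\in\G(S)$ has trivial image in $\G(\ol{S})$ and satisfies
$\sigma g=g^{-1}$. Then there is $w\in\G(S)$ with $w^2=g$ and $\sigma w=w^{-1}$.
\end{lemma}
\pf
For a super-coalgebra $C$, let $\Gamma(C)$ be the set of elements $1+u$ of the
convolution algebra $\operatorname{Hom}(C,S)$ with $u(C)\subset I_S$. Each $c\in C$
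lies in a finite-dimensional subcoalgebra, which $u$ maps into a nilpotent ideal.
So $u^n(c)=0$ for large $n$, and formal power series can be evaluated at $u$.
Therefore $\Gamma(C)$ is a group. Squaring is bijective on it, the inverse being
given by the series $\sum_n\binom{1/2}{n}u^n$, whose coefficients lie in
$\mathbb{Z}[1/2]$.

Let $w$ be the square root of $g$ in $\Gamma(H)$; then $w(1)=1$. The elements
\[ a\ot b\mapsto w(ab),\qquad a\ot b\mapsto w(a)w(b) \]
of $\Gamma(H\ot H)$ have squares $a\ot b\mapsto g(ab)$ and, by the
super-commutativity of $S$, $a\ot b\mapsto g(a)g(b)$. The squares agree, so the two
elements agree, and $w\in\G(S)$. Finally, $\sigma w=w^{-1}$ since both are square
roots of $g^{-1}$ in $\Gamma(H)$.
\epf

\subsection{Ordinary torsors}\label{SSOrd}
The next lemma is well known; see \cite[Section 2.1]{BC} for more general results.
It is not needed for Theorem \ref{TI} with $\Y$ smooth, nor for Theorem
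\ref{TII} (1). We use the classical facts that an affine algebraic group $\K$ is a
closed subgroup of some $\GL_n$, and that $\GL_n\tilde{/}\K$ is then a smooth
algebraic scheme \cite[II, \S2 and III, \S3]{DG}.

\begin{lemma}\label{LOrd}
Let $\K$ be an affine algebraic group and $N$ a nilpotent ideal of an ordinary
algebra $R$. Every $\K$-torsor $\Z$ over $R/N$ lifts to a $\K$-torsor over $R$.
\end{lemma}
\pf
The $\GL_n$-torsor induced from $\Z$ is the frame bundle of a projective
$R/N$-module of rank $n$. Lift this module to $R$ by lifting an idempotent matrix,
and let $\sP$ be the frame bundle of the lift. Zariski-locally $\sP\tilde{/}\K$ is
$\Spec R\times(\GL_n\tilde{/}\K)$, so it is a smooth $R$-scheme. The
$\K$-equivariant morphism $\Z\to\sP$ induces an $R/N$-point of $\sP\tilde{/}\K$,
along which the $\K$-torsor $\sP\to\sP\tilde{/}\K$ pulls back to $\Z$. By
smoothness this point lifts to an $R$-point, and the pull-back along the latter
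lifts $\Z$.
\epf

\section{Translation into Hopf-algebra terms}\label{SH}

\subsection{Hopf-Galois extensions and inflation}\label{SSHG}
An action of $\G$ on $\Spec A$ makes $A$ an algebra in $\M^H$, with
$(xg)(a)=x(a_{(0)})g(a_{(1)})$ for $x:A\to S$ and $g\in\G(S)$. Base
super-algebras such as $B$ and $S$ always carry the trivial co-action. Flat base
extension commutes with co-invariants and with co-tensor products, since these are
kernels.

\begin{definition}
Let $B\ne0$, and let $A$ be a $B$-algebra in $\M^H$. The extension $A/B$ is
\emph{$H$-Galois} if $A$ is faithfully flat over $B$ and
\[ \beta:A\ot_BA\to A\ot H,\qquad a\ot a'\mapsto a\rho(a') \]
is bijective. A \emph{morphism} of such extensions is a $B$-algebra map in $\M^H$.
\end{definition}

The bijectivity of $\beta$ says that any two $B$-super-algebra maps
$x,x':A\to S$ satisfy $x'=xg$ for a unique $g\in\G(S)$. Extending $\beta$ along
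$x$ gives an isomorphism
\begin{equation}\label{ETau}
\tau_x:S\ot_BA\overset{\simeq}{\longrightarrow}S\ot H,\qquad
s\ot a\mapsto s\,x(a_{(0)})\ot a_{(1)}
\end{equation}
of $S$-algebras in $\M^H$. Clearly, Galois extensions are preserved by base extension.

For an algebra $E$ in $\M^{\ol{H}}$, its \emph{inflation} $E\cotH$ is the
equalizer of the two maps $E\ot H\rightrightarrows E\ot\ol{H}\ot H$ given by the
right $\ol{H}$-co-action on $E$ and the left one on $H$. It is an algebra in $\M^H$
through the factor $H$, and $\id\ot\varepsilon:E\cotH\to E$ is an algebra map in
$\M^{\ol{H}}$. For every algebra $A$ in $\M^H$ we have the algebra map
\begin{equation}\label{EIota}
\iota:A\to\ol{A}\cotH,\qquad a\mapsto\ol{a_{(0)}}\ot a_{(1)}
\end{equation}
in $\M^H$, and $(\id\ot\varepsilon)\iota$ is the projection $A\to\ol{A}$.

\begin{lemma}\label{LBasic}
Let $B\neq0$ be a super-algebra.
\begin{itemize}
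\item[(1)] A $B$-algebra $A$ in $\M^H$ is $H$-Galois if and only if
$S\ot_BA\simeq S\ot H$, as $S$-algebras in $\M^H$, for some faithfully flat
$B\to S$. In this case $B=A^{\coH}$.
\item[(2)] The super $\G$-torsors over $\Spec B$ are precisely the spectra of
the $H$-Galois extensions over $B$.
\item[(3)] The endomorphisms of the extension $(S\ot H)/S$ are the translations
$\lambda_g:s\ot h\mapsto s\,g(h_{(1)})\ot h_{(2)}$, $g\in\G(S)$. Every morphism of
$H$-Galois extensions over $B$ is an isomorphism.
\item[(4)] If $E/B$ is $\ol{H}$-Galois, then $(E\cotH)/B$ is $H$-Galois.
\end{itemize}
\end{lemma}
\pf
(1) For ``only if'' take $S=A$. Faithful flatness, the bijectivity of $\beta$ and
the equality $B=A^{\coH}$ can be checked after a faithfully flat base extension,
and they hold for $(S\ot H)/S$.

(2) A Galois extension visibly satisfies (T1) and (T2). Conversely, by (T2) and
(T1), a torsor becomes isomorphic to $\Spec(S\ot H)$ over some faithfully flat $S$.
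By faithfully flat descent of super-algebras it is affine, and Part 1 applies.

(3) A co-linear map $u$ into $S\ot H$ is determined by $(\id\ot\varepsilon)u$. So
an endomorphism $u$ equals $\lambda_g$, where $g=(\id\ot\varepsilon)u|_H$. By
\eqref{ETau}, a morphism $A\to A'$ becomes a translation, hence bijective, over the
faithfully flat $S=A\ot_BA'$.

(4) For $S=E$ we have $S\ot_B(E\cotH)\simeq(S\ot\ol{H})\cotH\simeq S\ot H$.
\epf

\subsection{Hopf modules}\label{SSHM}
A \emph{Hopf module} over an algebra $A$ in $\M^H$ is a right $A$-module in $\M^H$.
The following is a variant of the criterion of Oberst \cite{O} and Schneider
\cite{S}, whose super version is \cite[Theorem 7.1]{MZ1}. The use of the map
$\phi$ in the proof is due to Doi \cite{D}. Theorem \ref{TI} needs only the last
assertion.

\begin{prop}\label{PCrit}
Let $A\ne0$ be an algebra in $\M^H$, and put $B=A^{\coH}$. Then $A/B$ is $H$-Galois if
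and only if every Hopf module $M$ over $A$ satisfies
\begin{equation}\label{EStar}
M\ \text{is injective in}\ \M^H,\quad\text{and}\quad M=M^{\coH}A.
\end{equation}
In this case there is a retraction $A\to B$.
\end{prop}
\pf
Let $A/B$ be $H$-Galois, and take $S$ as in Lemma \ref{LBasic} (1). For a
finite-dimensional $V\in\M^H$, the morphisms $V\to A$ form the even part of
$(V^*\ot A)^{\coH}$. This is an exact functor of $V$, because by \eqref{ECoinv} it
becomes $S\ot V^*$ after applying $S\ot_B-$. As comodules are unions of
finite-dimensional ones, Zorn's lemma shows that $A$ is injective in $\M^H$. So the
unit $k\to A$ extends to a morphism $\phi:H\to A$ in $\M^H$. By \eqref{ECoinv}, the map
$a\mapsto a_{(0)}\phi(\cS(a_{(1)}))$ takes values in $B$, and it is a retraction.

Let $M$ be a Hopf module. The morphisms $m\mapsto m\ot1$ and $m\ot h\mapsto m\phi(h)$
make $M$ a direct summand of the injective $M\ot H$. The equality $M=M^{\coH}A$ can
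be checked over $S$, that is, for Hopf modules over $S\ot H$. There it follows from
$m=(m_{(0)}\cS(m_{(1)}))m_{(2)}$, since $m\mapsto m_{(0)}\cS(m_{(1)})$ takes
co-invariant values.

Conversely, assume \eqref{EStar} for all $M$. Then $M\mapsto M^{\coH}$ is an exact
functor from Hopf modules to $B$-super-modules. Its left adjoint $-\ot_BA$ is right
exact, and both preserve direct sums and parity shift. The unit is bijective at $B$,
and the co-unit at $A$. Every $B$-super-module has a presentation by direct sums of
copies of $B$ and its shift. By \eqref{EStar}, every Hopf module has such a
presentation with $A$ in place of $B$. Hence the two functors are inverse
equivalences, and $A$ is faithfully flat over $B$. Regard the co-free comodule
$A\ot H$ as a Hopf module through $\rho$. The co-unit at this object is $\beta$,
which is therefore bijective.
\epf

\subsection{The main theorems for Hopf-Galois extensions}\label{SSMR}
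By Lemma \ref{LBasic} (2) and its ordinary version, the next theorem contains
Theorem \ref{TI}.

\begin{theorem}\label{TA}
Let $H$ be finitely generated and smooth, and let $B\ne0$ be a super-algebra with
$I_B$ nilpotent. Then $A\mapsto\ol{A}$ is a bijection between the isomorphism
classes of $H$-Galois extensions over $B$ and those of purely even $\ol{H}$-Galois
extensions over $\ol{B}$.
\end{theorem}

The affine case of Theorem \ref{TII} takes the following form.

\begin{theorem}\label{TB}
Let $A\ne0$ be an algebra in $\M^H$, and put $B=A^{\coH}$ and $C=\ol{A}^{\coHb}$.
Assume that
\begin{itemize}
\item[(a)] $\G$ acts freely on $\Spec A$,
\item[(b)] $\ol{A}/C$ is $\ol{H}$-Galois, and
\item[(c)] $I_A$ is nilpotent.
\end{itemize}
Then $A/B$ is $H$-Galois and $\ol{B}=C$. If $A$ is Noetherian, so is $B$. If $H$ is
finitely generated, and $H$ and $A$ are smooth, then $B$ is smooth.
\end{theorem}

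\section{Proof of Theorem \ref{TA}}\label{STA}

There are three steps. The first holds for every $H$ and every base.

\subsection{Step 1}
We show that modulo $I_B$, a Galois extension is the inflation of its ordinary part.

\begin{prop}\label{PEven}
\textup{(1)} If $A/B$ is $H$-Galois, then $\ol{A}/\ol{B}$ is $\ol{H}$-Galois, and
$\iota$ induces an isomorphism $A/I_BA\simeq\ol{A}\cotH$.

\textup{(2)} If $E/C$ is a purely even $\ol{H}$-Galois extension, then
$\id\ot\varepsilon$ induces an isomorphism $\ol{E\cotH}\simeq E$.
\end{prop}
\pf
(1) After base extension to $\ol{B}$ we may suppose that $B$ is purely even. Let
$S=A$, and let $x:A\to S$ be the identity. Since $B$ is purely even, $\sigma x$ is
again a $B$-super-algebra map. So
\[ \sigma x=xg \]
for a unique $g\in\G(S)$. Applying $\sigma$ gives $x=xg(\sigma g)$, whence
$\sigma g=g^{-1}$. Modulo $I_S$ we have $\sigma x=x$, so $g$ has trivial image in
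$\G(\ol{S})$. Take $w$ from Lemma \ref{LRoot}, and put $y=xw$. Then
\[ \sigma y=xgw^{-1}=xw=y, \]
and $y(A_1)=0$ by \eqref{EFix}. Formula \eqref{ETau} now shows that $\tau_y$ maps
$S\ot_BA_i$ into $S\ot H_i$ for $i=0,1$. Being bijective, it maps $S\ot_BA_1$ onto
$S\ot H_1$. Dividing by the ideals which these generate, we obtain an isomorphism
\[ S\ot_B\ol{A}\simeq S\ot\ol{H} \]
of $S$-algebras in $\M^{\ol{H}}$. By Lemma \ref{LBasic} (1), $\ol{A}/B$ is
$\ol{H}$-Galois. By Parts 4 and 3 of that lemma, $\iota$ is a morphism of $H$-Galois
extensions over $B$, and hence an isomorphism.

(2) Part 1, applied to $(E\cotH)/C$, shows that $\ol{E\cotH}\to E$ is a morphism
of $\ol{H}$-Galois extensions over $C$. Hence it is an isomorphism.
\epf

\subsection{Step 2}
This is the only step that uses the smoothness of $H$.

\begin{prop}\label{PRigid}
Let $H$ be smooth, let $A/B$ and $A'/B$ be $H$-Galois, and let $N$ be a nilpotent
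ideal of $B$. Every isomorphism $f:A/NA\to A'/NA'$ of $H$-Galois extensions over
$B/N$ lifts to an isomorphism $A\to A'$.
\end{prop}
\pf
Lifting successively from $B/N^i$ to $B/N^{i+1}$, we may suppose that $N^2=0$. Let
$S=A\ot_BA'$, with trivial co-action. The retractions of $A$ and $A'$ given by
Proposition \ref{PCrit} tensor to a retraction $r:S\to B$.

By \eqref{ETau}, both $S\ot_BA$ and $S\ot_BA'$ are identified with $S\ot H$. Then
$\id_S\ot f$ is the translation by an element of $\G(S/NS)$. Since $H$ is smooth,
this element lifts to $\G(S)$, so $\id_S\ot f$ lifts to a morphism
$S\ot_BA\to S\ot_BA'$. Restricting to $A$, we obtain a $B$-algebra map
\[ u:A\to T':=S\ot_BA' \]
in $\M^H$ such that $u(a)\in1\ot a'+NT'$ whenever $f(a+NA)=a'+NA'$.

The map $r'=r\ot\id:T'\to A'$ is a co-linear retraction. Lemma \ref{LAv}, applied
to $r'$ and the ideal $NA'$, shows that $r'u:A\to A'$ is a $B$-algebra map in $\M^H$
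which lifts $f$. It is an isomorphism by Lemma \ref{LBasic} (3).
\epf

\subsection{Step 3}
Now assume the hypotheses of Theorem \ref{TA}. The map $A\mapsto\ol{A}$ is well
defined by Proposition \ref{PEven} (1). If $\ol{A}\simeq\ol{A'}$, the same result
gives $A/I_BA\simeq A'/I_BA'$, and then $A\simeq A'$ by Proposition \ref{PRigid}.
So the map is injective.

Let $E/\ol{B}$ be a purely even $\ol{H}$-Galois extension. It lifts along
$B_0\to\ol{B}$, whose kernel is nilpotent, to a purely even $\ol{H}$-Galois
extension $E'/B_0$. Indeed, if $B$ is smooth, then $B_0\to\ol{B}$ has an algebra
section, and we take $E'=B_0\ot_{\ol{B}}E$; in general we use Lemma \ref{LOrd}. Then
\[ A=B\ot_{B_0}(E'\cotH) \]
is $H$-Galois over $B$, and $\ol{A}\simeq\ol{B}\ot_{B_0}E'\simeq E$ by Proposition
\ref{PEven} (2). This proves Theorem \ref{TA}, and with it Theorem \ref{TI}. \qed

\begin{rem}\label{RA}
(1)\ In the situation of Theorem \ref{TA}, suppose that a section $\ol{B}\to B_0$
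is given. Steps 1 and 2 show that every $H$-Galois extension $A/B$ satisfies
\[ A\simeq B\ot_{\ol{B}}(\ol{A}\cotH), \]
since the two sides agree modulo $I_B$. This is the explicit description found in
\cite[Theorem 3.12]{MOT}.

(2)\ Injectivity fails for non-smooth $\G$; cf.\ \cite[Example 3.23]{MSS}. In
characteristic $p$, let $\G=\boldsymbol{\alpha}_p$, $B=\wedge(\theta_1,\theta_2)$
and $A=B[t]/(t^p-\theta_1\theta_2)$. The extension $\ol{A}/k$ is trivial, but $A/B$
is not, as $\theta_1\theta_2$ is not a $p$-th power in $B_0$.
\end{rem}

\section{Proof of Theorem \ref{TB}}\label{STB}

We keep the notation and the assumptions (a)--(c) of the theorem, and again argue
in three steps. Put $F=\ol{A}\cotH$. By (b) and Lemma \ref{LBasic} (4), $F/C$ is
$H$-Galois.

\subsection{Step 1}
Freeness enters through the following lemma.

\begin{lemma}\label{LSurj}
The map $\iota:A\to F$ is surjective, and its kernel $J$ is nilpotent.
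\end{lemma}
\pf
The composite $(\id\ot\varepsilon)\iota$ is the projection $A\to\ol{A}$. Hence
$J\subset I_A$, and $J$ is nilpotent. The kernel of $\id\ot\varepsilon:F\to\ol{A}$
is $I_F$ by Proposition \ref{PEven} (2), so also
\begin{equation}\label{EF}
F=\iota(A)+I_F.
\end{equation}

Let $p:F\to R:=F/\iota(I_A)F$ be the projection. Since $C$ is purely even, $p$ and
$\sigma p$ agree on $C$. Since $F/C$ is Galois, $\sigma p=pg$ for some $g\in\G(R)$.
The point $x=p\iota:A\to R$ kills $A_1$, and $\iota$ is co-linear, so
\[ x=\sigma x=(pg)\iota=xg. \]
By (a), $g=1$. Thus $\sigma p=p$, which by \eqref{EFix} means $I_F\subset\iota(I_A)F$.
Now \eqref{EF} shows that the $A$-module $Q=F/\iota(A)$ satisfies $Q=I_AQ$.
By (c), $Q=0$.
\epf

\subsection{Step 2}
We verify \eqref{EStar} for every Hopf module $M$ over $A$, by induction on the
least $n\ge1$ with $MJ^n=0$. If $n=1$, then $M$ is a Hopf module over $A/J=F$, and
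Proposition \ref{PCrit} applies. If $n>1$, then \eqref{EStar} holds for the Hopf
modules $MJ$ and $M/MJ$ by induction. As $MJ$ is injective,
\[ M\simeq MJ\oplus M/MJ\quad\text{in}\ \M^H. \]
So $M$ is injective, and $M^{\coH}\to(M/MJ)^{\coH}$ is surjective. Therefore
$M^{\coH}A$ maps onto $M/MJ$. It also contains $(MJ)^{\coH}A=MJ$, so it equals $M$.

By Proposition \ref{PCrit}, $A/B$ is $H$-Galois. By Proposition \ref{PEven} (1),
$\ol{A}/\ol{B}$ is $\ol{H}$-Galois, whence $\ol{B}=C$. If $r:A\to B$ is a retraction,
every ideal $\mathfrak{b}$ of $B$ equals $r(\mathfrak{b}A)$. Hence $B$ is Noetherian
if $A$ is.

\subsection{Step 3}
Assume that $H$ is finitely generated and that $H$ and $A$ are smooth. To show that
$B$ is smooth it suffices, by induction and pull-back, to split every super-algebra
surjection $T\to B$ whose kernel $N$ satisfies $N^2=0$.

The ideal $I_B\subset I_A$ is nilpotent, hence so is $I_T$, and $\ol{T}\to\ol{B}$ has
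square-zero kernel. By Lemma \ref{LOrd}, $\ol{A}/\ol{B}$ lifts to a purely even
$\ol{H}$-Galois extension over $\ol{T}$. By Theorem \ref{TA} for $T$, this lift is
$\ol{A'}$ for some $H$-Galois extension $A'/T$. The extensions $A'/NA'$ and $A$ over
$B$ have isomorphic ordinary parts, so Theorem \ref{TA} for $B$ lets us identify them.

Since $A$ is smooth, $A'\to A'/NA'=A$ has a super-algebra section $s$. If $t\in T$
lies over $b\in B$, then $s(b)\in t+NA'$. Let $r:A'\to T$ be a retraction, as
provided by Proposition \ref{PCrit}. By Lemma \ref{LAv}, $rs|_B:B\to T$ is a
super-algebra map with $rs(b)\in t+N$. It is the required section. \qed

\section{Proof of Theorem \ref{TII}}\label{STII}

We now view super-schemes as super-ringed spaces. We use the classical fact that a
scheme is affine if it has an affine closed subscheme defined by a nilpotent ideal
\cite[Proposition 5.1.9]{EGA}.

Put $\Z=\X_{\ev}\tilde{/}\G_{\ev}$. The projection $\pi:\X_{\ev}\to\Z$ satisfies (T1)
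and (T2), so it is a $\G_{\ev}$-torsor. The underlying spaces of $\X$ and
$\X\times\G$ are those of $\X_{\ev}$ and $\X_{\ev}\times\G_{\ev}$. Hence, for every
open $U\subset\Z$, the open super-subscheme $\X_U$ of $\X$ on $\pi^{-1}(U)$ is
$\G$-stable. Let $\cF(U)$ be the equalizer of the two maps
\[ \cO(\X_U)\rightrightarrows\cO(\X_U\times\G) \]
given by the action and the projection. As an equalizer of sheaves, $\cF$ is a sheaf
of super-algebras on the underlying space $|\Z|$. Put $\Y=(|\Z|,\cF)$.

Let $U=\Spec C$ be a non-empty affine open subset of $\Z$. By the ordinary version of
Lemma \ref{LBasic} (2), $(\X_U)_{\ev}$ is the spectrum of an $\ol{H}$-Galois
extension over $C$. In particular $\X_U$ is quasi-compact, hence Noetherian. The even
part of its structure sheaf defines a scheme, in which $(\X_U)_{\ev}$ is cut out by a
nilpotent ideal. That scheme is therefore affine. As $\cO_{\X_U}$ is quasi-coherent
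over it, $\X_U=\Spec A$ for a Noetherian super-algebra $A$.

Theorem \ref{TB} applies to $A$. Thus $A$ is $H$-Galois over the Noetherian
super-algebra $B=A^{\coH}=\cF(U)$, and $\ol{B}=C$. The last equality identifies the
underlying space of $\Spec B$ with $U$. For $f\in B_0$, the flatness of localization gives
\[ \cF(D(f))=(A_f)^{\coH}=B_f. \]
So $(U,\cF|_U)=\Spec B$. It follows that $\Y$ is a locally Noetherian super-scheme
with $\Y_{\ev}=\Z$, and that $\cF\subset\pi_*\cO_{\X}$ defines a $\G$-invariant
morphism $\X\to\Y$ which over each such $U$ is $\Spec A\to\Spec B$.

The $A$-super-algebra $A\ot_BA\simeq A\ot H$ is finitely generated, so it is generated
by finitely many homogeneous elements $1\ot a_i$. By faithful flatness the $a_i$
generate $A$ over $B$. As $B$ is Noetherian, $A$ is finitely presented over $B$.
Conditions (T1) and (T2), the latter with $S$ finitely presented over $R$, thus hold
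over each $\Spec B$. They are Zariski-local on $\Y$, so they hold for $\X\to\Y$.
Hence $\Y=\X\tilde{/}\G$, and $\X\to\Y$ is a super $\G$-torsor. This proves Part 1.

Every non-empty affine open super-subscheme of $\Y$ has affine ordinary part, so it
is one of the $\Spec B$ above. If $\G$ and $\X$ are smooth, then each $B$ is smooth by
Theorem \ref{TB}, and so is $C=\ol{B}$. This proves Part 2. \qed

\end{document}
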